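# Uniform Delaunay ends in hyperbolic space by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Raujouan's theorem that perturbed Delaunay potentials produce Delaunay ends in ℍ³ on a disc independent of the necksize, with a slightly sharper estimate. We then derive both of his existence theorems for constant mean curvature (CMC) *n*-noids from one construction.

## 1. Statement and context

### The DPW method

Fix $q>0$ and $\rho>e^q$, and put $H=\coth q$ and $\lambda_0=e^{-q}$. Write $X^\dagger$ for the adjoint of a matrix and $|X|$ for its operator norm. Note that $|X^{-1}|=|X|$ on $SL_2(\mathbb C)$.

We view $\mathbb H^3$ as the positive definite Hermitian matrices of determinant 1, with isometries $F\cdot X=FXF^\dagger$. An orthonormal basis of $T_I\mathbb H^3=\mathbb R^3$ is
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

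Let $\mathcal W$ be the Banach algebra of series $\sum\varphi_j\lambda^j$ with norm $\sum|\varphi_j|\rho^{|j|}$. Let $\mathcal W^+$ be the subalgebra without negative powers. A *loop* is a matrix over $\mathcal W$, and $X^*(\lambda)=X(1/\bar\lambda)^\dagger$. A loop is *unitary* or *Hermitian* if it is so on $S^1$. It is *positive* if it has entries in $\mathcal W^+$ and is upper triangular at $\lambda=0$. Let $\mathfrak p$ denote the traceless positive loops.

A *potential* is a holomorphic 1-form $\xi=\lambda^{-1}\beta E_{12}+\xi_+$, with $\beta$ scalar and $\xi_+$ valued in $\mathfrak p$. We use the two basic facts of the method [DPW, SKKR, T2].

**Iwasawa decomposition.** Each $SL_2$ loop factors uniquely and smoothly as $\Phi=FB$, with $F$ unitary, $B$ positive and $b:=B_{11}(0)>0$. Put $\mathcal F[\Phi]=F(\lambda_0)$. By uniqueness, for $SL_2$ loops $U$ unitary and $G$ positive,
$$\mathcal F[U\Phi G]=U(\lambda_0)\,\mathcal F[\Phi]\,e^{i\phi\sigma_3},\qquad\phi=\arg G_{11}(0).\tag{1}$$

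**Sym–Bobenko formula.** If $d\Phi=\Phi\xi$, then $f=\mathcal F[\Phi]\cdot I$ satisfies
$$df=2b^2\sinh q\;\,\mathcal F[\Phi]\cdot(\operatorname{Re}\beta\,\sigma_1+\operatorname{Im}\beta\,\sigma_2).\tag{2}$$
It is a conformal CMC-$H$ immersion where $\beta\ne0$. It is single-valued if $\Phi$ *closes*, meaning that its monodromies are unitary and equal $\pm I$ at $\lambda_0$.

For small real $t$, the *Delaunay residue* is
$$A=A_t=\begin{pmatrix}0&r\lambda^{-1}+s\\r\lambda+s&0\end{pmatrix},\qquad 4rs\sinh q=t,\qquad r^2+s^2+2rs\cosh q=\tfrac14 .$$
Here $(r,s)$ is the smooth branch through $(\frac12,0)$ (the *spherical* case) or through $(0,\frac12)$ (the *catenoidal* case). We have $A^2=\mu^2I$, where $\mu$ is near $\frac12$ and
$$\mu^2=\tfrac14+tk,\qquad k(\lambda)=\frac{(\lambda-e^q)(\lambda-e^{-q})}{4\lambda\sinh q}.$$
On $S^1$, $k$ is real and negative, and $\mu\le m:=|r|+|s|$.

The *height* along an oriented geodesic is the arclength coordinate of the orthogonal projection onto it.

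### The main theorem

**Theorem A.** *Let $\xi_t=A_t\,dz/z+C_t(z)\,dz$ be potentials, where $C_t(z)$ is holomorphic in $|z|<\epsilon$, of class $C^2$ in $(t,z)$, and $C_0=0$. Let $d\Phi_t=\Phi_t\xi_t$, with initial value of class $C^2$ in $t$ and $\Phi_0=z^{A_0}$. Suppose every $\Phi_t$ closes, and put $f_t=\mathcal F[\Phi_t]\cdot I$.*

*Then there are $\epsilon',t_0,c_0>0$ and Delaunay immersions $f_t^D$ of weight $2\pi t$ such that, for $0<|t|<t_0$ and on $0<|z|\le\epsilon'$:*

1. *$d(f_t(z),f_t^D(z))\le c_0|t||z|^{\alpha}$, where $\alpha=\min(1,2-2m)$.*
2. *If $t>0$, then $f_t$ is a proper embedding.*
3. *As $t\to0$, the axis of $f_t^D$, oriented towards the end $z=0$, converges to*
$$h\mapsto\tfrac1{\sqrt2}\begin{pmatrix}1&-e^q\\e^{-q}&1\end{pmatrix}\cdot e^{-h\sigma_3}\ \ \text{(spherical)},\qquad h\mapsto e^{-h\sigma_1}\ \ \text{(catenoidal)}.$$
4. *If $t>0$, the height of $f_t$ along the axis of $f^D_t$ has positive derivative along every ray running towards $z=0$.*

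Since $m\to\frac12$, for any $\delta>0$ we have $\alpha\ge1-\delta$ when $t$ is small. So items 1–3 contain the main theorem (Theorem 4) of Raujouan's paper [R2], which has the exponent $1-\delta$. For $t>0$ we have $m<\frac12$, so $\alpha=1$.

### Previous work and what is new

Kilian, Rossman and Schmitt [KRS] proved Delaunay asymptotics in $\mathbb R^3$ for a fixed weight. Raujouan made them uniform as $t\to0$, first in $\mathbb R^3$ [R1] and then in $\mathbb H^3$ [R2]. I know of no other proof of the hyperbolic theorem. The recent estimates in [BGKM] concern the induced metric and completeness in $\mathbb R^3$.

Our proof, in §§2–5, replaces the three long parts of the proof in [R2].

| In [R2] | Here |
|---|---|
| Analysis at the resonances, then a Frobenius recursion in the loop algebra | One formula for the logarithm of the monodromy |
| Growth of the unitary frame, by period integrals, Grönwall's lemma and Floquet theory | The maximum principle in the unit disc, which contains $\lambda_0$ |
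| Comparison of normals, tubular radius estimates and a covering argument | The law of cosines and integration along a segment |

The sharper exponent and item 4 are by-products.

Several ideas are borrowed. Conjugating the error by the positive factor, and absorbing its linear term, come from [KRS, R1]. The commutation argument in Step 2 of §4 follows [S, R2]. The loop $K$ in §2 is the usual polynomial Killing field [BK]. No result of [KRS, R1, R2] is used.

Throughout, $t$ is small. In §§2–5, implied constants are independent of $t$, $z$ and $\epsilon'$.

## 2. Stability of the frame

Let $\|X\|$ be the supremum of $|X(\lambda)|$ over $S^1\cup\{\lambda_0\}$.

**Lemma 1.** *If $Z$ is an $SL_2$ loop and $\eta=\|Z-I\|\le1$, then $\mathcal F[Z]=I+O(\eta)$.*

*Proof.* Write $Z=FB$ and $B=\sum_{j\ge0}B_j\lambda^j$. On $S^1$ we have $B^*B=Z^*Z=I+O(\eta)$ and $|B^{-1}|=|Z|\le2$. Hence $B^*-B^{-1}=O(\eta)$ there.

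Since $B^{-1}$ has no negative powers, taking Fourier coefficients gives $B_j=O(\eta)$ uniformly in $j\ge1$, and $B_0^\dagger-B_0^{-1}=O(\eta)$. As $B_0$ is upper triangular with positive diagonal, the latter gives $B_0=I+O(\eta)$. Summing a geometric series gives $B(\lambda_0)=I+O(\eta)$. Finally, $\mathcal F[Z]=Z(\lambda_0)B(\lambda_0)^{-1}$. ∎

Put $z=e^{-w}$ with $w=u+i\theta$. Factor $e^{-wA}=FB$, and set
$$\mathcal F_A(w)=F(\lambda_0),\qquad K=F^{-1}AF=BAB^{-1}.$$
On $S^1$ we have $|K|=\mu\le1$ and $|B|=|e^{-wA}|=e^{\mu|u|}$. Both $\lambda K$ and $B$ are holomorphic in the unit disc. The maximum principle therefore gives
$$\|K\|\le e^q,\qquad\|B^{\pm1}\|\le e^{m|u|}.$$

For $v\in\mathbb C$ and an $SL_2$ loop $E$, we have $e^{-wA}e^{vA}E=F\,(e^{vK}BEB^{-1})\,B$. By (1) and Lemma 1,
$$\mathcal F[e^{-wA}e^{vA}E]=\mathcal F_A(w)\big(I+O(\eta)\big)\quad\text{if }\ \eta=|v|+e^{2m|u|}\|E-I\|\ \text{ is small}.\tag{3}$$

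## 3. The model surface

Let $t\ne0$ and $f_A=\mathcal F_A\cdot I$. Since $A(\lambda_0)$ has eigenvalues $\pm\frac12$, the isometry $e^{-hA(\lambda_0)}$ translates by $h$ along an oriented axis, and $e^{-i\theta A(\lambda_0)}$ rotates by $\theta$ about it. By (1),
$$f_A(u+i\theta)=e^{-i\theta A(\lambda_0)}\cdot f_A(u).$$
So $f_A$ is a CMC surface of revolution, that is, a Delaunay surface [KKMS].

In cylindrical coordinates about the axis, the metric is $\cosh^2\!\varrho\,dh^2+d\varrho^2+\sinh^2\!\varrho\,d\theta^2$. By conformality we may write $f_A=(h(u),\varrho(u),\theta)$. Let $T=\partial_h$ and $\ell=2rb^2\sinh q$. By (2), $\sinh\varrho=|\ell|$.

The loop $K=F^{-1}AF$ is Hermitian. From $K=BAB^{-1}$, its polar part is $\lambda^{-1}rb^2E_{12}$, and $K_{21}(0)=sb^{-2}$. Hence, for some real $x=x(u)$,
$$K=\begin{pmatrix}x&rb^2\lambda^{-1}+sb^{-2}\\rb^2\lambda+sb^{-2}&-x\end{pmatrix}.$$
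Along $f_A$, it follows that
$$T=-\mathcal F_A\cdot\big(K(\lambda_0)+K(\lambda_0)^\dagger\big)=-\mathcal F_A\cdot\big((H\ell+t/\ell)\sigma_1+2x\sigma_3\big).\tag{4}$$
Pairing with $\partial_uf_A=-\ell\,\mathcal F_A\cdot\sigma_1$ gives
$$\cosh^2\!\varrho\;h'=t+H\sinh^2\!\varrho.\tag{5}$$
The weight is the flux of $T$ across a parallel circle, namely $2\pi(\cosh^2\!\varrho\,h'-H\sinh^2\!\varrho)$. So it equals $2\pi t$.

**Lemma 2.** *(a) As $t\to0$, the surface converges, up to translation along its axis, to a chain of tangent spheres of radius $q$. Moreover $\varrho$ is uniformly bounded, and $h\to+\infty$ as $u\to+\infty$.*

*(b) If $t>0$ and $|\theta_1-\theta_2|\le\pi$, then*
$$\cosh d\big(f_A(w_1),f_A(w_2)\big)-1\ge t^2|w_1-w_2|^2/5.$$

*Proof.* (a) This is classical, and follows quickly from (5). Put $y=\sinh^2\varrho$, and let dots denote derivatives in the arclength $\varsigma$ of the meridian. Then
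$$\dot h=\frac{t+Hy}{\sqrt y\,(1+y)},\qquad\dot y^2=4y(1+y)-4(t+Hy)^2 .$$
In particular $y$ stays away from $0$ for fixed $t$. The analytic function $y$ is not constant for small $t$, because the CMC-$H$ cylinder has a fixed nonzero weight. Hence $\ddot y=2-4Ht-4y/\sinh^2q$.

So $y$ is a sinusoid. Measured from a maximum, it tends to $\sinh^2q\,\cos^2(\varsigma/\sinh q)$. Since $|\dot h|\le1$, dominated convergence shows that the meridian tends locally uniformly to that of the chain, traversed with $h$ increasing. The increment of $h$ over a period tends to $2q>0$.

(b) By (5), $h'$ is a convex combination of $t$ and $H$, so $h'\ge t$. By conformality, $\sinh\varrho\ge h'\ge t$. The law of cosines gives
$$\begin{aligned}\cosh d&=\cosh\varrho_1\cosh\varrho_2\cosh(h_1-h_2)-\sinh\varrho_1\sinh\varrho_2\cos(\theta_1-\theta_2)\\&\ge1+\tfrac12t^2(u_1-u_2)^2+t^2\big(1-\cos(\theta_1-\theta_2)\big).\end{aligned}$$
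Now use $1-\cos\theta\ge\theta^2/5$ for $|\theta|\le\pi$. ∎

## 4. A normal form

**Lemma 3.** *Under the hypotheses of Theorem A, for $t\neq0$ and $|z|\le\epsilon/2$,*
$$\Phi_t(z)=U\,e^{(c-w)A}\,e^{pzA}\,E(z)\,G(z).$$
*Here $c\in\mathbb R$, $p\in\mathbb C$ and the unitary loop $U$ are independent of $z$, and $G(z)$ is positive. In the norm of $\mathcal W$,*
$$c,\ p,\ U-I=O(t),\qquad E-I=O(tz^2),\qquad G_{11}|_{\lambda=0}=1+O(tz).$$

*Proof.* **Step 1: the logarithm of the monodromy.** The monodromy $M_t$ is $C^2$ in $t$, and $M_0=-I$. By continuity $M_t(e^{-q})=-I$. Since $M_t^*M_t=I$, also $M_t(e^q)=-I$.

For $\rho^{-1}<|a|<\rho$, division by $\lambda-a$ is a bounded operator on the elements of $\mathcal W$ vanishing at $a$. Indeed, $(\lambda^j-a^j)/(\lambda-a)$ has norm $O(\rho^{|j|})$. Hence $(M_t+I)/(tk)$ is a $C^1$ family of loops, also at $t=0$.

Moreover, $\sin(2\pi\mu)/(tk)$ is a power series in $tk$ with constant term $-2\pi$. Therefore
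$$L_t=\frac{\mu}{i\sin2\pi\mu}\Big(M_t-\tfrac12(\operatorname{tr}M_t)I\Big)$$
is a $C^1$ family of traceless loops. They are Hermitian because $M_t$ is unitary. Put $Y_t=z^{-L_t}\Phi_t$.

Fix $t\ne0$ and $\lambda\in S^1$. Then $2\mu\notin\mathbb Z$, so the classical nonresonant Frobenius theorem gives
$$\Phi_t=Nz^AP(z),\tag{6}$$
with $P$ holomorphic in $|z|<\epsilon$ and $P(0)=I$. Thus $M_t=Ne^{2\pi iA}N^{-1}$, which gives $L_t=NAN^{-1}$ and $Y_t=NP$.

A loop is determined by its values on $S^1$. So $L_t^2=\mu^2I$, and the loop-valued map $Y_t$ is single-valued with no negative powers of $z$. By continuity this also holds at $t=0$.

The coefficient of $z^{-1}$ in $Y_0=z^{-L_0}z^{A_0}$ is $(\frac12+L_0)(\frac12-A_0)$, so this product vanishes. On $S^1$ both factors are orthogonal projections of rank one. They are therefore complementary, so $L_0=A_0$ and $Y_0=I$.

Consequently $Y_t=I+O(t)$ on $|z|=\epsilon/2$, and hence inside. Thus (6) holds with loops $N=Y_t(0)$ and $P=N^{-1}Y_t$, both of the form $I+O(t)$.

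**Step 2: the factor $N$.** Since $A$ and $NAN^{-1}$ are Hermitian, $N^*N$ commutes with $A$. So $\log(N^*N)=\kappa A$, where
$$\kappa=\operatorname{tr}\big(A\log(N^*N)\big)/2\mu^2\in\mathcal W$$
is real on $S^1$ and is $O(t)$. Write $\kappa=\chi+\chi^*$ with $\chi\in\mathcal W^+$ and $c=\chi(0)$ real. Then $U=Ne^{-\chi A}$ is unitary, and
$$N=Ue^{cA}G_1,\qquad G_1=e^{(\chi-c)A}.$$
As $\lambda A\in\mathfrak p$ is nilpotent at $\lambda=0$, the loop $G_1$ is positive and is unipotent at $\lambda=0$.

**Step 3: the linear term of $P$.** Put $P_1=P'(0)=O(t)$ and $C=C_t(0)$. The differential equation gives $P_1+[A,P_1]=C$, and in particular $\operatorname{tr}(AP_1)=\operatorname{tr}(AC)$. For traceless $X$ we have $[A,[A,X]]=4\mu^2X-2\operatorname{tr}(AX)A$. Applying $1-\operatorname{ad}_A$ therefore gives
$$-4tk\,P_1=C-[A,C]-2\operatorname{tr}(AC)A.$$

Both $A$ and $C$ lie in $\mathbb C\lambda^{-1}E_{12}+\mathfrak p$. Hence $\lambda C$ and $\lambda[A,C]$ lie in $\mathfrak p$, and $\lambda\operatorname{tr}(AC)\in\mathcal W^+$. Choose $p\in\mathbb C$ so that $\varphi=2tp\lambda k-\lambda\operatorname{tr}(AC)$ vanishes at $\lambda=0$. Then $P_+=P_1-pA$ satisfies
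$$-4t\lambda k\,P_+=\lambda C-\lambda[A,C]+2\varphi A\in\mathfrak p.$$
The polynomial $\lambda k$ vanishes only at $e^{\pm q}$, where $P_+$ is already holomorphic. So $P_+\in\mathfrak p$.

It follows that $pr$ is the $\lambda^{-1}$-coefficient of $(P_1)_{12}$, and $ps$ is the constant coefficient of $(P_1)_{21}$. Since $|r|+|s|\to\frac12$, we get $p=O(t)$, and then $P_+=O(t)$.

Now $E_1=e^{-pzA}Pe^{-zP_+}$ is $I+O(t)$, and $E_1-I$ vanishes to second order at $z=0$. By the Schwarz lemma, $E_1=I+O(tz^2)$. Take $E=G_1E_1G_1^{-1}$ and $G=G_1e^{zP_+}$. ∎

## 5. Proof of Theorem A

Put
$$\mathcal F_t=\mathcal F[\Phi_t],\qquad\mathcal F^D(w)=U(\lambda_0)\mathcal F_A(w-c),\qquad f_t^D=\mathcal F^D\cdot I.$$
By §3, $f_t^D$ is a Delaunay immersion of weight $2\pi t$. Apply (1) and (3) to Lemma 3, with $\eta=O(|tz|+|t||z|^{2-2m})$. This gives
$$\mathcal F_t=\mathcal F^D\big(I+O(|t||z|^\alpha)\big).\tag{7}$$

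**Item 1** follows, because $d(I,X\cdot I)=2\log|X|\le2|X-I|$.

**Item 3.** Since $U\to I$, the axis converges to that of the translations $e^{-hA_0(\lambda_0)}$. By Lemma 2(a), this orientation points towards $z=0$. In the catenoidal case $A_0=\sigma_1/2$. In the spherical case $A_0(\lambda_0)$ is the conjugate of $\sigma_3/2$ by the matrix in the statement.

**Item 2.** Let $t>0$, so that $r>0$ and $\alpha=1$. Since $t=O(r)$,
$$\beta=\big(r+O(tz)\big)\,dz/z=-r\big(1+O(z)\big)\,dw.\tag{8}$$
So $f_t$ is an immersion on $0<|z|\le\epsilon'$ for small $\epsilon'$. It is proper by item 1 and Lemma 2(a).

Suppose $f_t(w_1)=f_t(w_2)$, with the lifts chosen so that $|\theta_1-\theta_2|\le\pi$. By item 1, the corresponding points of $f_t^D$ are $O(t\epsilon')$ apart. By Lemma 2(b), $v=w_2-w_1=O(\epsilon')$.

By (7), and (3) with $E=I$, we have $\mathcal F_t(w_1)^{-1}\mathcal F_t(w)=I+O(\epsilon')$ on the segment $[w_1,w_2]$. By (2) and (8), along this segment the matrix $-\mathcal F_t(w_1)^{-1}\cdot df_t(v)$ is a positive multiple of
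$$\operatorname{Re}v\,\sigma_1+\operatorname{Im}v\,\sigma_2+O(\epsilon'|v|).$$
Its integral is zero because $f_t(w_1)=f_t(w_2)$. For small $\epsilon'$ this forces $v=0$. So $f_t$ is a proper injective immersion.

**Item 4.** Let $T$ be the translation field along the axis of $f_t^D$. It is a positive multiple of the gradient of the height. By (7) and $\|K\|\le e^q$, its components at $f_t$ in the frame $\mathcal F_t$ are those in (4), up to $O(t)$. By (2) and (8), $\langle T,\partial_uf_t\rangle$ is then a positive multiple of
$$\big(1+O(z)\big)(H\ell+t/\ell)+O(t).$$
This is positive, since $H\ell+t/\ell\ge2\sqrt t$. Theorem A is proved. ∎

## 6. Application: the two existence theorems

A properly immersed surface with $n$ embedded ends is *Alexandrov-embedded* if its parametrisation is the boundary restriction of a proper immersion $\iota$ of $W$, a compact 3-manifold minus $n$ boundary points.

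A *minimal $n$-noid* is a complete minimal surface in $\mathbb R^3$ of genus zero with $n$ catenoidal ends. It has Weierstrass data
$$g=g_1/g_2,\qquad\omega=g_2^2\,dz\Big/\prod_j(z-p_j)^2,$$
where $g_1,g_2$ are coprime polynomials of maximal degree $n-1$. Its parametrisation $\psi$ satisfies
$$d\psi=\tfrac12(\Theta+\Theta^\dagger),\qquad\Theta=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega.\tag{9}$$
Put $R_j=\operatorname{Res}_{p_j}\Theta$. The $n$-noid is *non-degenerate* if the map $(g_1,g_2,p_1,\dots,p_n)\mapsto(R_1,\dots,R_{n-1})$ is a submersion at its data [T2, Definition 1].

The following are Theorems 1 and 2 of [R2].

**Theorem B.** *Let $v_1,\dots,v_n$, $n\ge3$, be distinct unit vectors at a point of $\mathbb H^3$, which we take to be $I$. Let $\tau_j$ be nonzero reals with $\sum\tau_jv_j=0$. For small $t>0$ there is a smooth family of genus-zero CMC-$H$ surfaces with $n$ Delaunay ends. The $j$-th end has weight $\tau_jt+o(t)$, and its axis converges to the oriented geodesic through $I$ in direction $v_j$.*

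*If all $\tau_j>0$, the surfaces are Alexandrov-embedded. If moreover the angles between the $v_j$ satisfy $\sin(\theta_{ij}/2)>\sqrt{H^2-1}/(2H)$ for $i\ne j$, they are embedded.*

**Theorem C.** *Let $\psi$ be a non-degenerate minimal $n$-noid, $n\ge3$. For small $t\ne0$ there is a smooth family $f_t$ of genus-zero CMC-$H$ surfaces with $n$ Delaunay ends, such that $(f_t-I)/t$ converges to a translate of $\psi$.*

*If $\psi$ is Alexandrov-embedded, the ends are unduloidal (of positive weight) for $t>0$ and nodoidal for $t<0$, and $f_t$ is Alexandrov-embedded for $t>0$.*

We use Traizet's potentials and implicit function method [T1, T2], written through the Bryant–Umehara–Yamada equation $d\Psi=\varepsilon\Psi\Theta$ [B, UY]. The duality between spherical and catenoidal potentials (cf. [T3]) lets us treat both theorems at once.

### The data

In both cases we construct forms $\Theta_x$ of the shape (9), with double poles at $n$ points $p_j(x)$ and no other poles on the sphere. They are parametrised holomorphically by their residues $x=(R_1,\dots,R_{n-1})$, near a Hermitian value $x_0$.

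*Case B.* Let $x_0$ be given by $R_j=-\tau_jv_j/2\pi$, after a rotation ensuring $v_j\ne\sigma_3$. Put $R_n=-\sum_{j<n}R_j$; by balancing, its central value is $-\tau_nv_n/2\pi$. Let $-a_j$ be the eigenvalue of $R_j$ near $-\tau_j/2\pi$, with eigenline $(p_j:1)$. Take
$$g=z,\qquad\omega=\sum_j\Big(\frac{a_j}{(z-p_j)^2}+\frac{(R_j)_{21}}{z-p_j}\Big)dz.$$
The residues of $\Theta$ are the $R_j$. As their sum is zero, $\omega=O(z^{-4})\,dz$ at infinity, so $\Theta$ is holomorphic there.

*Case C.* Take a local section of the submersion. At $x_0$ the residues are Hermitian because $\psi$ has no periods. The Gauss map $g$ is unbranched at each catenoidal end.

Let $\mathbf n(g)\in\mathbb R^3$ be the unit vector which, as a matrix, has $+1$-eigenline $(g:1)$. At $x_0$ put $v_j=\mathbf n(g(p_j))$; in case B this is the given vector.

When studying the $j$-th end, we conjugate by an element of $SU(2)$ so that $g(p_j)=0$ at $x_0$, that is, $v_j=-\sigma_3$. At $x_0$ we can then write
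$$\omega=(a_j^0g^{-2}+b_j^0g^{-1}+\cdots)\,dg,\qquad R_j=\begin{pmatrix}a_j^0&0\\b_j^0&-a_j^0\end{pmatrix}.$$
Since $R_j$ is Hermitian, $R_j=-a_j^0v_j$ with $a_j^0$ real and nonzero. In case B, $a_j^0=\tau_j/2\pi$.

### Closing

Let $\Omega$ be the sphere minus small discs about the $p_j(x_0)$. Solve $d\Psi=\varepsilon\Psi\Theta_x$ on its universal cover, with $\Psi=I$ at a base point. To first order, $\Psi=I+\varepsilon\int\Theta_x$. So the monodromies about $p_1,\dots,p_{n-1}$ have the form $\exp(2\pi i\varepsilon\,\mathcal R_j(\varepsilon,x))$, with $\mathcal R$ holomorphic and $\mathcal R(0,x)=x$.

Substitute $\varepsilon=tk$ and $x=x_0+X$, where $X$ has entries in $\mathcal W^+$ and $X(0)$ is anti-Hermitian. Consider the equation
$$\mathcal R(tk,x_0+X)-\mathcal R(tk,x_0+X)^*=0.$$
It holds at $(t,X)=(0,0)$. Its derivative in $X$ there is $X\mapsto X-X^*$, an isomorphism onto the tuples of traceless anti-Hermitian loops. The implicit function theorem gives a smooth solution $x_t$. Since $k$ is real on $S^1$ and $k(\lambda_0)=0$, the resulting $\Psi$ closes.

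### The immersion

Put $\Phi=\Psi S$, where $S=i\left(\begin{smallmatrix}g&1\\1&0\end{smallmatrix}\right)$. Its potential is
$$\xi=\begin{pmatrix}0&tk\,\omega\\dg&0\end{pmatrix}.$$
Near the poles of $g$ use $S=\left(\begin{smallmatrix}1&0\\1/g&1\end{smallmatrix}\right)$ instead. This multiplies $\Phi$ on the right by a positive loop, and replaces $(\omega,dg)$ by $(-g^2\omega,d(1/g))$.

*In case C*, let $f_t=\mathcal F[\Phi]\cdot I$. It is an immersion for $t\ne0$, because $\Theta$ has no zeros. At $t=0$ the frame $\Phi=S=FB$ is independent of $\lambda$, so $f_0=I$. Using $b^2E_{12}=BE_{12}B^{-1}$ in (2), we get $df_t=\frac t2(\Theta+\Theta^\dagger)+O(t^2)$. Thus $(f_t-I)/t$ converges, smoothly on compact sets, to a translate of $\psi$.

*In case B*, let $f_t=\mathcal F[\Phi]\cdot e^{q\sigma_3}$. Conjugation by $J=\left(\begin{smallmatrix}0&1\\\lambda&0\end{smallmatrix}\right)$ preserves potentials and Iwasawa decompositions, and exchanges $r$ and $s$ in $A$. The matrix $J_0=ie^{q/2}J(\lambda_0)\in SL_2(\mathbb C)$ satisfies $J_0^{-1}\cdot I=e^{q\sigma_3}$. So $J_0\cdot f_t$ is the CMC-$H$ surface of the frame $J\Phi J^{-1}$. It is immersed, since its $\beta$ is $dz$, or $d(1/z)$ near infinity. At $t=0$, $f_0(z)=e^{q\mathbf n(z)}$ parametrises the sphere of radius $q$ about $I$.

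### The ends

Near $p_j$ use the coordinate $\zeta=g_x(z)-g_x(p_j(x))$, with inverse $z=Z(\zeta,x)$. Put
$$\widetilde\Phi(\zeta,\lambda)=\Phi\big(Z(\zeta,x_t(\lambda)),\lambda\big)$$
on a fixed annulus about $\zeta=0$ lying in $\Omega$.

As observed in [T1], this frame gives the same surface as $\Phi(Z(\zeta,x_t(0)),\lambda)$. Indeed, the two differ by the transport of $\xi$ along a segment whose displacement lies in $\lambda\mathcal W^+$. The transport equation has coefficients in $\mathfrak p$, so its solution is positive. Continuing $\widetilde\Phi$ to the punctured $\zeta$-disc therefore extends $f_t$ to an $n$-punctured sphere.

Write $\omega=(a+\zeta\varphi(\zeta))\,d\zeta/\zeta^2$, with $a\in\mathcal W^+$ and $\varphi$ holomorphic. For $\nu$ independent of $\zeta$, let
$$G=\frac1{\sqrt{\nu\zeta}}\begin{pmatrix}\nu&-\frac12\\0&\zeta\end{pmatrix}.$$
Direct multiplication shows that $\widetilde\Phi G$ has potential
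$$\begin{pmatrix}0&\big(\frac14+tka+tk\zeta\varphi\big)/\nu\\\nu&0\end{pmatrix}\frac{d\zeta}\zeta.\tag{10}$$

First take $\nu=1$. The monodromy is unitary and has eigenvalues $\exp(\pm2\pi i\sqrt{1/4+tka})$. So $a$ is real on $S^1$. As $a\in\mathcal W^+$, it is a real constant $a_j(t)$, with $a_j(0)=a_j^0$.

Now use the parameter $t'=ta_j(t)$. Let $(r,s)$ be the catenoidal branch at $t'$, and take $\nu=r\lambda+s$. Then (10) has residue $A_{t'}$, and its regular part vanishes at $t=0$. Also, at $t=0$,
$$\widetilde\Phi G=\zeta^{\sigma_3/2}V=V\zeta^{A_0},\qquad V=\frac i{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\in SU(2).$$

So Theorem A applies to $V^{-1}\widetilde\Phi G$ in case C, and to its conjugate by $J$ in case B. The end is a Delaunay end of weight $2\pi ta_j(t)$. In both cases its limit axis is that of $Ve^{-hA_0}V^{-1}=e^{hv_j/2}$, the geodesic through $I$ in direction $v_j$. This proves the first paragraphs of Theorems B and C.

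## 7. Global embeddedness

**Lemma 4.** *Let $\iota:W\to\mathbb R^3$ be an Alexandrov embedding of a minimal $n$-noid. Rotate it so that its $j$-th end $E_j$ is a graph whose height $x_3$ tends to $+\infty$. For large $R$, the component $W_j$ of $\iota^{-1}\{|x|\ge R\}$ containing this end is mapped diffeomorphically onto the part of $\{|x|\ge R\}$ above $E_j$.*

*Proof.* For large $R$, the set $\iota^{-1}\{|x|\ge R\}$ lies in disjoint neighbourhoods of the punctures. So $W_j$ meets $\partial W$ only in $E_j$. Near $E_j$ it covers one of the two sides of $E_j$. Glue the other side to $W_j$ along $E_j$. The result is a connected covering of the simply connected set $\{|x|\ge R\}$. Hence $W_j$ maps diffeomorphically onto one side.

Suppose it is the lower side. Then $(\iota|_{W_j})^{-1}$ lifts a half-space $\{x_3<c\}$ into the interior of $W$. Extend this lift until $c$ is maximal. We have $c<\infty$, since otherwise its image would be a component of $W$ without boundary.

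By properness the lift extends to $\{x_3\le c\}$. Outside a compact set it extends to $\{x_3\le c+1\}$, because $x_3\to+\infty$ on $E_j$. By maximality, the lifted plane $\{x_3=c\}$ touches $\partial W$ from one side. The maximum principle makes the $n$-noid a plane, a contradiction. ∎

Suppose $\psi$ is Alexandrov-embedded. By (9), $\langle\psi,v_j\rangle+a_j^0\log|\zeta|$ is smooth at $p_j$, so the end grows in direction $a_j^0v_j$. By Lemma 4, $a_j^0>0$ exactly when the normal $\mathbf n(g)$ points into $W$. Hence all $a_j^0$ have the same sign.

If they are negative, replace $f_t$ by the point reflection of $f_{-t}$ in $I$. This preserves the blow-up limit and reverses the signs of the $a_j^0$ and the $v_j$. The statement about unduloidal and nodoidal ends follows.

From now on, in both cases, $t>0$ and all $a_j^0>0$.

### Alexandrov-embeddedness

We cut and paste as in [T2]. Let $h_{j,t}$ be the height along the $j$-th axis, vanishing at $I$.

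In case B, let $\iota$ be the inclusion of the ball $W$ bounded by $f_0$. In case C, identify $\mathbb R^3$ with $\mathbb H^3$ by $x\mapsto\exp_I(tx)$, and translate $\iota$ to match the blow-up limit. In both cases $f_t\to\iota|_{\partial W}$ away from the punctures, and $h_{j,t}\to h_j$, smoothly on compact sets. Here $h_j$ is the hyperbolic or Euclidean height in direction $v_j$.

Fix $c$ slightly below $q$ in case B, and large in case C. The plane $h_j=c$ cuts a disc $D_j$ transversally from the ball, or from $W_j$. Its boundary is a small loop around $p_j$, inside the region where Theorem A applies. These discs are disjoint and cut off a compact core of $W$.

Using a collar of $\partial W$, perturb $\iota$ near the core to immersions $\iota_t\to\iota$ that equal $f_t$ on $\partial W$. For small $t$, transversality gives a disc $D_{j,t}$ near $D_j$ which $\iota_t$ embeds in the plane $h_{j,t}=c$. Cut along these discs and keep the core.

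By items 2 and 4 of Theorem A, the end beyond $\partial D_{j,t}$ meets each plane $h_{j,t}=c'\ge c$ transversally in one Jordan curve. By isotopy extension, the discs bounded by these curves form a properly embedded solid $\overline D{}^2\times[c,\infty)$ with base $\iota_t(D_{j,t})$.

Attach these $n$ solids to the core. Near each base the two pieces lie on opposite sides of the plane. The result is a proper immersion of a compact 3-manifold minus $n$ boundary points, with boundary $f_t$. This completes Theorem C.

### Embeddedness in Theorem B

By Lemma 2(a) and item 1 of Theorem A, the Delaunay model of the $j$-th end converges to a chain of spheres, one of which is $f_0$. The later spheres have centres at distances $2q,4q,\dots$ from $I$ in direction $v_j$. They lie in the cone with apex $I$, axis $v_j$ and half-angle $\vartheta$, where
$$\sin\vartheta=\frac{\sinh q}{\sinh2q}=\frac{\sqrt{H^2-1}}{2H}.$$
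By hypothesis, slightly wider cones $\mathcal C_j$ meet only at $I$. Take $c$ so close to $q$ that the cap $\{h_j\ge c\}$ of $f_0$ lies in the interior of $\mathcal C_j$.

For small $t$, the whole end beyond $\partial D_{j,t}$ lies in $\mathcal C_j\cap\{h_{j,t}>c\}$. On bounded sets this follows from convergence to the chain. Far away it holds because the end stays within bounded distance of its axis, and the axis converges.

So the ends are embedded and pairwise disjoint. The remaining compact part of the surface is $C^1$-close to a piece of the sphere. It is therefore embedded, and by transversality it lies in $\bigcap_j\{h_{j,t}\le c\}$. Hence $f_t$ is a proper embedding. ∎

## References

- **[B]** R. Bryant, *Surfaces of mean curvature one in hyperbolic space*, Astérisque 154–155 (1987).
- **[BGKM]** I. Biswas, S. Guin, P. Kumar, S. R. R. Mohanty, *Finite Toeplitz bounds for the metric in the DPW method*, arXiv:2612.12416.
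- **[BK]** F. Burstall, M. Kilian, *Equivariant harmonic cylinders*, Q. J. Math. 57 (2006).
- **[DPW]** J. Dorfmeister, F. Pedit, H. Wu, *Weierstrass type representation of harmonic maps into symmetric spaces*, Comm. Anal. Geom. 6 (1998).
- **[KKMS]** N. Korevaar, R. Kusner, W. Meeks, B. Solomon, *Constant mean curvature surfaces in hyperbolic space*, Amer. J. Math. 114 (1992).
- **[KRS]** M. Kilian, W. Rossman, N. Schmitt, *Delaunay ends of constant mean curvature surfaces*, Compos. Math. 144 (2008).
- **[R1]** T. Raujouan, *On Delaunay ends in the DPW method*, Indiana Univ. Math. J. 69 (2020).
- **[R2]** T. Raujouan, *Constant mean curvature n-noids in hyperbolic space*, arXiv:1905.09096.
- **[S]** N. Schmitt, *Constant mean curvature trinoids*, arXiv:math/0403036.
- **[SKKR]** N. Schmitt, M. Kilian, S.-P. Kobayashi, W. Rossman, *Unitarization of monodromy representations and constant mean curvature trinoids in 3-dimensional space forms*, J. London Math. Soc. 75 (2007).
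- **[T1]** M. Traizet, *Construction of constant mean curvature n-noids using the DPW method*, arXiv:1709.00924.
- **[T2]** M. Traizet, *Gluing Delaunay ends to minimal n-noids using the DPW method*, Math. Ann. 377 (2020); arXiv:1710.09261.
- **[T3]** M. Traizet, *Opening nodes in the DPW method: co-planar case*, arXiv:2008.07461.
- **[UY]** M. Umehara, K. Yamada, *A parametrization of the Weierstrass formulae and perturbation of complete minimal surfaces in ℝ³ into the hyperbolic 3-space*, J. Reine Angew. Math. 432 (1992).
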